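\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry,parskip}
\usepackage[hidelinks]{hyperref}
\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\ff{\mathbf f}
\newcommand\WW{\mathbf W}
\newcommand\Ree{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Equidistribution by finite Euler products]{Joint equidistribution of polynomially-defined multiplicative functions: a proof by finite Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singha Roy extended Narkiewicz's criterion for the joint equidistribution of multiplicative functions in coprime residue classes to moduli growing like a power of $\log x$. We give a short proof of this theorem, with the same hypotheses and the same ranges. The number of $n\le x$ with prescribed residues is squeezed between two sums in which the smooth part of $n$ is free of any size constraint. The relevant character sums then become finite Euler products, and Narkiewicz's condition says that one of their factors is zero. The only deep inputs are the Siegel--Walfisz Theorem and Weil's bound. We use neither Hal\'asz's Theorem, nor the Landau--Selberg--Delange method, nor the case of a fixed modulus. We also derive the three companion theorems on inputs with many large prime factors.
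\end{abstract}
\maketitle

\section{Introduction}
Integer-valued arithmetic functions $f_1,\dots,f_K$, with product $f$, are called \textsf{jointly weakly equidistributed} (or \textsf{jointly WUD}) modulo $q$ if $f(n)$ is coprime to $q$ infinitely often and
\begin{equation}\label{eq:wud}
\#\{n\le x:\ (\forall i)\ f_i(n)\equiv a_i \pmod q\}\sim\frac1{\phi(q)^K}\#\{n\le x:\ (f(n),q)=1\}
\end{equation}
as $x\to\infty$, whenever $a_1,\dots,a_K$ are coprime to $q$. The notion is due to Narkiewicz \cite{N67,N82}. For multiplicative functions given by polynomials at small powers of primes, he determined the fixed moduli for which it holds.

Moduli growing with $x$ were considered in special settings by Lebowitz-Lockard, Pollack and Singha Roy \cite{LPS,PS22,PS23}. Singha Roy \cite{SR} then obtained a uniform version of the general criterion, in essentially optimal ranges of $q$. That result, Theorem \ref{thm:main} below, is the subject of this paper.

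The proof in \cite{SR} uses mixing in the unit group to pass from $q$ to a bounded divisor of $q$. One must then estimate the sums $\sum_{n\le x,\,(f(n),q)=1}\prod_i\chi_i(f_i(n))$ for characters of bounded conductor. This takes three separate arguments: Narkiewicz's theorem when $q$ has bounded radical, Hal\'asz's Theorem when the summand oscillates at the primes, and a Landau--Selberg--Delange contour passing around a possible Siegel zero when it does not \cite[\S\S5--7]{SR}. The last of these has since been developed into a general method \cite{SR25}. There is also an elementary mean value bound of Pollack and Singha Roy \cite[Theorem 1.1]{PS24}, but it sees only the absolute value of the average at the primes, and so gives no saving in the last case.

We avoid all of these mean values. Write $n=st$, where $s$ is the $y$-smooth part of $n$ and $y=x^{1/(\log\log x)^3}$. Weighting $n$ by $\log t$ and summing over one prime factor of $t$ turns the left side of \eqref{eq:wud} into a harmonic sum over $s$ and $t$. Its terms are nonnegative, so the condition $st\le x$ can be replaced, from above and from below, by a condition on $t$ alone. The two resulting sums over $t$ are asymptotically equal, and we never need to evaluate them. The sum over $s$ is now complete, and its character transforms are finite Euler products. A single inequality for the exponential series then handles characters of all conductors at once.

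Several ingredients are borrowed. The logarithmic weight is Chebyshev's device, in the form used by Wirsing \cite{W}, and treating the small prime factors as independent is the idea of the Kubilius model \cite{Ku}. Separating inputs according to their number of large prime factors, so as to raise a character sum to a high power, comes from \cite{PS23,PS24,SR}. Our upper bounds for inputs with few such factors (\S\S\ref{sec:main}--\ref{sec:restricted}) follow the plan of \cite[\S\S8--12]{SR} in condensed form. The new step is the treatment of the main term in \S\ref{sec:rich}.

\section{The setting and the main results}
Fix integers $K\ge1$ and $V\ge k\ge1$, and reals $K_0,B_0>0$. Let $f_1,\dots,f_K\colon\mathbb N\to\Z$ be multiplicative, and let $W_{i,v}\in\Z[T]$ satisfy $f_i(p^v)=W_{i,v}(p)$ for all primes $p$ and all $1\le v\le V$. Put $U_q=(\Z/q\Z)^\times$ and
\begin{gather*}
G=U_q^K,\qquad \ff=(f_1,\dots,f_K),\qquad \WW_v=(W_{1,v},\dots,W_{K,v}),\\
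\cA=\{n:\ff(n)\in G\},\qquad R_v(q)=\{u\in U_q:\WW_v(u)\in G\},\qquad \alpha=\frac{\#R_k(q)}{\phi(q)}.
\end{gather*}
Values of $\ff$ and $\WW_v$ are read modulo $q$, so $\cA$ is the set of $n$ with $(f(n),q)=1$.

For a tuple $\chi=(\chi_1,\dots,\chi_K)$ of Dirichlet characters mod $q$, write $\chi(b)=\prod_i\chi_i(b_i)$ and
\[
E_p(\chi)=\sum_{j\ge0}\frac{\chi(\ff(p^j))}{p^{j/k}}.
\]
The trivial tuple is denoted by $\chi_0$. The modulus $q$ is \textsf{$k$-admissible} if $R_k(q)\ne\emptyset$ and $R_v(q)=\emptyset$ for all $v<k$. Let $\mathcal Q(k;f_1,\dots,f_K)$ consist of the $k$-admissible $q$ with the following property:
\begin{equation}\label{eq:nark}
\text{if $\chi\ne\chi_0$ and $\chi(\WW_k(u))=1$ on $R_k(q)$, then $E_p(\chi)=0$ for some prime $p$.}
\end{equation}
Narkiewicz's criterion \cite{N82} says that, for a fixed $k$-admissible $q$, this property is equivalent to joint weak equidistribution. We shall not use his theorem.

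As in \cite{SR}, we assume that $W_{1,k},\dots,W_{K,k}$ are \textsf{multiplicatively independent}: the product $\prod_iW_{i,k}^{c_i}$ is nonconstant for every nonzero $(c_i)\in\Z^K$. Factor $W_{i,k}=r_i\prod_jQ_j^{m_{ji}}$, with $r_i\in\Z$ and with pairwise coprime primitive irreducibles $Q_j\in\Z[T]$. The \textsf{exponent matrix} $(m_{ji})$ has rank $K$. Let $\beta\ge1$ be its last invariant factor. The \textsf{invariant factor hypothesis} on $q$ is that
\begin{equation}\label{eq:ifh}
(\ell-1,\beta)=1\quad\text{for every prime $\ell\mid q$ with $\ell>B_0$.}
\end{equation}
We call $q$ \textsf{good} if it lies in $\mathcal Q(k;f_1,\dots,f_K)$ and satisfies \eqref{eq:ifh}. Finally, let $D=\sum_i\deg W_{i,k}$ and $D_{\min}=\min_i\deg W_{i,k}$.

\begin{thm}[{\cite[Theorem 2.1]{SR}}]\label{thm:main}
Fix $\epsilon\in(0,1)$. The set $\cA$ is infinite for every good $q$, and \eqref{eq:wud} holds uniformly in $(a_1,\dots,a_K)\in G$ and in good $q\le(\log x)^{K_0}$ subject to any one of these conditions:
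\begin{enumerate}
\item[(i)] $D_{\min}=1$ and $q^{K-1}\le(\log x)^{(1-\epsilon)\alpha}$ (which is no restriction on $q$ if $K=1$);
\item[(ii)] $q$ is squarefree and $q^{K-1}D_{\min}^{\omega(q)}\le(\log x)^{(1-\epsilon)\alpha}$;
\item[(iii)] $D_{\min}>1$ and $q^{K-1/D_{\min}}\le(\log x)^{(1-\epsilon)\alpha}$.
\end{enumerate}
\end{thm}

The proof occupies \S\S\ref{sec:prep}--\ref{sec:main}. The same main term also gives Theorems 2.2--2.4 of \cite{SR}, which reach all good $q\le(\log x)^{K_0}$ by restricting $n$. Let $P_j(n)$ be the $j$-th largest prime factor of $n$ counted with multiplicity (or $1$ if there is none). Let $n_k$ be the product of $p^{c/k}$ over those $p^c\parallel n$ with $k\mid c$. We say that a condition $\mathcal P$ on $n$ \textsf{suffices} if
\begin{equation}\label{eq:suffices}
\#\{n\le x:\mathcal P,\ \ff(n)=a\}\sim\frac{\#\{n\le x:n\in\cA\}}{\phi(q)^K}\sim\frac{\#\{n\le x:\mathcal P,\ n\in\cA\}}{\phi(q)^K},
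\end{equation}
uniformly in $a\in G$ and in good $q\le(\log x)^{K_0}$. The next three theorems assume $D\ge2$.

\begin{thm}\label{thm:gen}
\textup{(a)} The condition $P_R(n)>q$ suffices for each fixed integer
\[R>k\max\{KD,\ 1+(k+1)(K-1/D)\}.\]
\textup{(b)} The condition $P_{KD+1}(n_k)>q$ suffices.
\end{thm}
For $k\ge D$, the threshold in (a) is that of \cite{SR}. For $k<D$, it allows $R=kKD+1$, where \cite{SR} has $k(KD+1)$.

\begin{thm}\label{thm:sqfree}
Restrict to squarefree $q$, and put $R_0=Kk+K-k$. Let $(\ast)$ be the hypothesis that some $W_{i,k}$ is not squarefull, that is, has a simple complex root.

\textup{(a)} For $k\ge2$, the condition $P_R(n)>q$ suffices with $R=k(R_0+1)+1$, and under $(\ast)$ with $R=kR_0+1$.

\textup{(b)} The condition $P_{2K+1}(n_k)>q$ suffices. If $K=1$ and $(\ast)$ holds, so does $P_2(n_k)>q$.
\end{thm}

\begin{thm}\label{thm:higher}
Suppose that $W_{1,v},\dots,W_{K,v}$ are multiplicatively independent for each $k\le v\le V$, and let $D_0=\max_{k\le v\le V}\sum_i\deg W_{i,v}$. Then $P_R(n)>q$ suffices in both of the following cases:

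\textup{(a)} $V>k(K+1-1/D_{\min})-1$ and $R=\max\{k(KD+1),\ (Kk-1)D_0+2\}$;

\textup{(b)} $q$ is squarefree, $V\ge Kk$ and $R=k(2K+1)$.
\end{thm}

\subsection*{Notation and conventions}
The letters $p$ and $\ell$ denote primes, $P(n)=P_1(n)$, and $L=\log\log x$. An integer is \textsf{$y$-smooth} if all its prime factors are at most $y$, and \textsf{$y$-rough} if they all exceed $y$. From now on $x$ is large, $q\le(\log x)^{K_0}$ is good, and all estimates are uniform in $q$ and in the residues. Constants may depend on the fixed parameters and on the $W_{i,v}$ with $v\le k$ (with $v\le V$ for Theorem \ref{thm:higher}).

We write $\cE$ for any quantity that is $O_A((\log x)^{-A})$ for every fixed $A$. Thus $\cE$ absorbs fixed powers of $q$ and of $\log x$. For a function on $G$, we write $\|\cdot\|$ for the supremum norm.

\section{Technical preparation: Discarding the atypical $n$}\label{sec:prep}
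Let $\ell\mid q$. Since $R_k(q)\neq\emptyset$, the polynomial $\prod_iW_{i,k}$ is nonzero mod $\ell$. Hence for $e\ge1$,
\begin{equation}\label{eq:Rsize}
\#R_k(\ell^e)\ge\ell^{e-1}\max\{1,\ell-1-D\}\gg\ell^e.
\end{equation}
The Chinese Remainder Theorem now gives $\alpha\gg(\phi(q)/q)^D\gg(\log L)^{-D}$. In particular, $1/\alpha$, $L^{O(1)}$ and $\exp(O(L^\theta))$ for fixed $\theta<1$ are all of size $(\log x)^{o(\alpha)}$.

Fix $\delta\in(0,1/4]$, and set
\[
w=\exp((\log x)^\delta),\qquad y=x^{1/L^3},\qquad z=x^{1/L},\qquad
\lambda=\alpha\log\frac{\log y}{\log w}.
\]
Then $\lambda=(1-\delta+o(1))\alpha L\to\infty$. For $b\in G$, let $\mu(b)$ be the proportion of $u\in R_k(q)$ with $\WW_k(u)=b$. This is a probability measure on $G$. For $Y\ge w$ we have $q\le(\log Y)^{K_0/\delta}$, so by the Siegel--Walfisz Theorem \cite[Corollary 5.29]{IK}, the sum of $\log p$ over the $p\le Y$ in a coprime class mod $q$ is $(1+\cE)Y/\phi(q)$. Therefore
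\begin{equation}\label{eq:SW}
\sum_{\substack{q<p\le Y\\ \WW_k(p)=b}}\log p=(1+\cE)\,\alpha\mu(b)Y\qquad(Y\ge w,\ b\in G).
\end{equation}

The following observation also appears in \cite[\S3]{SR}.
\begin{lem}\label{lem:full}
There is a constant $C$ such that if $n\in\cA$ and $p^v\parallel n$ with $1\le v<k$, then $p\mid q$ and $p\le C$.
\end{lem}
\begin{proof}
Since $R_v(q)=\emptyset$, there is a prime $\ell\mid q$ such that $\prod_iW_{i,v}$ vanishes at every nonzero residue mod $\ell$. It does not vanish at $p$, because $f(p^v)$ is coprime to $q$. Hence $p=\ell$, and $\ell-1$ is at most the degree of this polynomial.
\end{proof}

Thus $\cA$ is contained in the set $\cF$ of integers in which each prime factor exceeding $C$ has exponent at least $k$. Taking an Euler product gives
\begin{equation}\label{eq:crude}
\sum_{n\in\cF,\ P(n)\le x}n^{-1/k}\ll\prod_{p\le x}\big(1+O(1/p)\big)\ll(\log x)^{O(1)}.
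\end{equation}
Since $p^{1/\log y}\le e$ for $p\le y$, Rankin's trick gives in the same way
\begin{equation}\label{eq:rankin}
\sum_{\substack{s\in\cF,\ P(s)\le y\\ s>z}}s^{-1/k}\le z^{-1/\log y}\sum_{s\in\cF,\ P(s)\le y}s^{-1/k+1/\log y}\ll e^{-L^2}(\log x)^{O(1)}=\cE.
\end{equation}
Call $n\le x$ \textsf{typical} if $n>x/z$, the $y$-smooth part of $n$ is at most $z$, and $p^{k+1}\nmid n$ for all $p>w$.

\begin{lem}\label{lem:typical}
The number of atypical $n\le x$ in $\cF$ is $x^{1/k}\cE$.
\end{lem}
\begin{proof}
Count the $n\le x/z$ with weight $(x/zn)^{1/k}\ge1$ and use \eqref{eq:crude}. Count the other atypical $n$ with weight $(x/n)^{1/k}\ge1$, and split off either the smooth part or the offending prime power $p^v\parallel n$. The sum over this factor is $\cE$, by \eqref{eq:rankin} or by $\sum_{p>w,\,v>k}p^{-v/k}\ll w^{-1/k}$. The sum over the cofactor is bounded by \eqref{eq:crude}.
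\end{proof}

\section{The main term: Contribution of ``rich'' $n$}\label{sec:rich}
Let $\rho_\chi=\sum_{b\in G}\mu(b)\chi(b)$, the mean of $\chi(\WW_k(u))$ over $R_k(q)$. We need only the following rough information, which is proved in the next section.

\begin{prop}\label{prop:rho}
We have $\sum_\chi|\rho_\chi|^{3D(K+2)}\ll1$. Moreover, there is a constant $\eta\in(0,1)$ such that $\Ree\rho_\chi\le1-\eta$ whenever $\rho_\chi\ne1$.
\end{prop}

Fix an integer $J\ge3D(K+2)$. An element of $\cA$ is \textsf{rich} if it has at least $J$ distinct prime factors in $(w,y]$, and \textsf{poor} otherwise. In this section, $s$ runs over \emph{all} $y$-smooth elements of $\cA$, and $t$ over the $y$-rough elements of $\cA$. Put
\[
E=\sum_ss^{-1/k}=\prod_{p\le y}E_p(\chi_0),\qquad M=\sum_{t\le x}t^{-1/k},\qquad Z=k\alpha EM\,\frac{x^{1/k}}{\log x}.
\]
Since $E,M\ge1$, we have $x^{1/k}\cE=o(Z/|G|)$. So atypical $n$ may always be ignored.

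\begin{prop}\label{prop:smooth}
Uniformly in $b\in G$,
\[
\sum_{s\ \mathrm{rich},\ \ff(s)=b}s^{-1/k}\sim\frac E{|G|},\qquad\text{while}\qquad
\sum_{s\ \mathrm{poor}}s^{-1/k}\ll E\lambda^Je^{-\lambda}.
\]
\end{prop}
\begin{proof}
Given $\chi$, let $\xi_p=E_p(\chi)-1$. By Lemma \ref{lem:full},
\begin{equation}\label{eq:xi}
\xi_p=\chi(\WW_k(p))/p+O(p^{-1-1/k})\qquad(p>C).
\end{equation}
Summing over $w<p\le y$, we obtain $\sum\xi_p=\lambda\rho_\chi+\cE$ from \eqref{eq:SW} and partial summation. We also have $\sum|\xi_p|\ll L$ and $\sum|\xi_p|^2\ll1/w$. Hence $\prod_{w<p\le y}(1+\xi_p)=e^{\lambda\rho_\chi}+\cE$. For fixed $j$, the terms in the expansion of this product that involve exactly $j$ primes add up to $(\lambda\rho_\chi)^j/j!+\cE$. Writing $\Pi(\chi)=\prod_{p\le w}E_p(\chi)$ and removing the terms with $j<J$, we find that
\begin{equation}\label{eq:euler}
S(\chi)\coloneqq\sum_{s\ \mathrm{rich}}\frac{\chi(\ff(s))}{s^{1/k}}=\Pi(\chi)\Bigg(\sum_{j\ge J}\frac{(\lambda\rho_\chi)^j}{j!}+\cE\Bigg),\qquad
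|\Pi(\chi)|\le\Pi(\chi_0)\sim Ee^{-\lambda}.
\end{equation}
For $\chi=\chi_0$, the removed terms give the asserted bound for poor $s$. Hence $S(\chi_0)\sim E$.

Now let $\chi\ne\chi_0$. If $\rho_\chi=1$, then $\chi(\WW_k(u))=1$ throughout $R_k(q)$, so some $E_p(\chi)$ vanishes by \eqref{eq:nark}. This $p$ is bounded, by \eqref{eq:xi}, and so $S(\chi)=\Pi(\chi)=0$. If $\rho_\chi\ne1$, we use the inequality
\[
\Big|\sum_{j\ge J}\zeta^j/j!\Big|\le|\zeta|^J\max\{1,e^{\Ree\zeta}\},
\]
which follows from the integral form of Taylor's remainder. With \eqref{eq:euler} and Proposition \ref{prop:rho}, it gives
\[
\sum_{\chi\ne\chi_0}|S(\chi)|\ll E\lambda^Je^{-\eta\lambda}\sum_\chi|\rho_\chi|^J+E\cE=o(E).
\]
The orthogonality of characters completes the proof.
\end{proof}

We now pass from smooth numbers with harmonic weights to the integers up to $x$.

\begin{thm}\label{thm:rich}
Uniformly in $a\in G$, the number $N(a)$ of rich $n\le x$ with $\ff(n)=a$ satisfies $N(a)\sim Z/|G|$.
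\end{thm}
\begin{proof}
We estimate the sum
\[
\Sigma=\sum_{m\ \mathrm{rich}}\ \sum_{\substack{y<p\le(x/m)^{1/k}\\ \ff(m)\WW_k(p)=a}}\log p^k
\]
in two ways. First group its terms according to $n=mp^k\in\cF$. Each $n$ receives total weight at most $\log x$. If $n$ is typical, then $p^k\parallel n$ for every prime factor $p>y$, so that $\ff(n)=\ff(m)\WW_k(p)$. Thus a typical $n$ has weight zero unless it is counted by $N(a)$. In that case its weight is the logarithm of its $y$-rough part, which is $\log x+O(\log z)$. By Lemma \ref{lem:typical},
\begin{equation}\label{eq:first}
\Sigma=(1+o(1))N(a)\log x+x^{1/k}\cE.
\end{equation}

Next sum over $p$ by \eqref{eq:SW}, using \eqref{eq:crude} for the errors:
\[
\Sigma=k\alpha\sum_{\substack{m\le x/y^k\\ m\ \mathrm{rich}}}\Big(\Big(\frac xm\Big)^{1/k}-y\Big)\,\mu\big(a\,\ff(m)^{-1}\big)+x^{1/k}\cE.
\]
Every term of this sum is nonnegative. Write $m=st$. For an upper bound, drop the $-y$ and allow all rich $s$ and all $t\le x$. For a lower bound, keep only $s\le z$ and $t\le x/z^2$. For these terms $(x/m)^{1/k}\ge z^{1/k}$, so dropping the $-y$ costs a factor $1+o(1)$. The terms with $s>z$ may then be restored at a cost of $x^{1/k}\cE$, by \eqref{eq:rankin} and \eqref{eq:crude}. In both bounds the sum over $s$ is now complete. Since $\mu$ has total mass $1$, Proposition \ref{prop:smooth} gives
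\[
\sum_{s\ \mathrm{rich}}s^{-1/k}\mu\big(a\,\ff(t)^{-1}\ff(s)^{-1}\big)\sim\frac E{|G|},
\]
uniformly in $t$. Consequently
\begin{equation}\label{eq:squeeze}
(1+o(1))\sum_{t\le x/z^2}t^{-1/k}\ \le\ \frac{|G|\,\Sigma}{k\alpha Ex^{1/k}}\ \le\ (1+o(1))M.
\end{equation}
To compare the two sides, use $\log t=\sum_{p^v\parallel t}\log p^v$ and Mertens' Theorem:
\[
\log\frac x{z^2}\sum_{x/z^2<t\le x}t^{-1/k}\le\sum_{t\le x}t^{-1/k}\sum_{\substack{p,\ v\ge k\\ x/z^2t<p^v\le x/t}}\frac{\log p^v}{p^{v/k}}\ll M\log z.
\]
As $\log z=o(\log x)$, both sides of \eqref{eq:squeeze} are $(1+o(1))M$. Comparison with \eqref{eq:first} proves the theorem.
\end{proof}

\section{A rough bound for character sums: Proof of Proposition \ref{prop:rho}}\label{sec:rho}
Any fixed power saving will do, so elementary arguments suffice for higher prime powers. We begin with a classical estimate; see \cite{Ko} for a sharp form.

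\begin{lem}\label{lem:roots}
Let $H\in\Z[T]$ be nonzero of degree at most $d$, where $d\ge1$, and let $\ell^c$ exactly divide its content. The proportion of $u$ mod $\ell^e$ with $\ell^e\mid H(u)$ is at most $d\,\ell^{-(e-c)/d}$.
\end{lem}
\begin{proof}
We may assume $e>c$. Let $h=\lceil(e-c)/d\rceil$. Suppose that $u_0,\dots,u_d$ are solutions that are pairwise incongruent mod $\ell^h$. Then every coefficient of
\[
H(T)=\sum_iH(u_i)\prod_{j\ne i}\frac{T-u_j}{u_i-u_j}
\]
has $\ell$-adic valuation at least $e-d(h-1)>c$, a contradiction. So the solutions occupy at most $d$ classes mod $\ell^h$.
\end{proof}

The \textsf{conductor} of a tuple of characters is the least common multiple of their conductors. The tuple is \textsf{primitive} if this equals the modulus. For a tuple $\psi$ mod $\ell^e$, where $\ell\mid q$, let $\rho(\psi)$ be the mean of $\psi(\WW_k(u))$ over $R_k(\ell^e)$. If $\chi$ has conductor $d$, the Chinese Remainder Theorem gives
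\begin{equation}\label{eq:factor}
\rho_\chi=\prod_{\ell^e\parallel d}\rho(\psi^{(\ell)}),
\end{equation}
where the $\psi^{(\ell)}$ are the primitive tuples mod $\ell^e$ whose product induces $\chi$.

Write $F_i=W_{i,k}$ and $F=\prod_iF_i$. For $A\in\Z^K$, put $H_A=F\sum_iA_iF_i'/F_i$, an integer polynomial of degree less than $D$. By multiplicative independence, the linear map $A\mapsto H_A$ is injective, and so it has a left inverse over $\Q$. Let $\Delta\ge1$ be a common denominator for the entries of that inverse. Then
\begin{equation}\label{eq:content}
\text{if $A\not\equiv0\pmod\ell$, any power of $\ell$ dividing the content of $H_A$ divides $\Delta$.}
\end{equation}

\begin{lem}\label{lem:local}
Let $\psi$ be a primitive tuple mod $\ell^e$, where $\ell\mid q$.

\textup{(a)} If $e=1$, then $\rho(\psi)\ll\ell^{-1/2}$, unless every $\psi_i^\beta$ is trivial.

\textup{(b)} If $e\ge2$, then $\rho(\psi)\ll\ell^{-e/(3D)}$.
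\end{lem}
\begin{proof}
(a) We use Weil's bound \cite[Theorem 11.23]{IK}: if $\tau$ is a character mod $\ell$ of order $m>1$, and $g\in\F_\ell[T]$ has $d$ distinct roots in $\overline\F_\ell$ and is not a constant times an $m$-th power, then $|\sum_u\tau(g(u))|\le(d-1)\sqrt\ell$.

We may take $\ell$ so large that $F$ keeps its degree and $\prod_jQ_j$ is separable mod $\ell$. Write $\psi_i=\tau^{A_i}$ with $\tau$ of order $\ell-1$ and $A_i\ge1$, and let $g=\prod_iF_i^{A_i}$. If $g$ is a constant times an $(\ell-1)$-th power, then the exponent matrix annihilates $A$ mod $\ell-1$. The Smith normal form then gives $\beta A\equiv0\pmod{\ell-1}$, which is the excluded case. Otherwise Weil's bound applies. Omitting $u=0$ and dividing by $\#R_k(\ell)\gg\ell$ proves (a).

(b) We use the usual stationary phase substitution (cf.\ \cite[\S12.3]{IK}). Let $h=\lfloor e/2\rfloor$. The map $t\mapsto\psi_i(1+\ell^{e-h}t)$ is an additive character mod $\ell^h$, say $t\mapsto\exp(2\pi\mathrm iA_it/\ell^h)$. Since $\psi$ is primitive, $A\not\equiv0\pmod\ell$. For $u\in R_k(\ell^e)$, Taylor's formula gives
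\[
\psi\big(\WW_k(u+\ell^{e-h}t)\big)=\psi(\WW_k(u))\exp\big(2\pi\mathrm i\,tH_A(u)\overline{F(u)}/\ell^h\big),
\]
where the bar denotes an inverse mod $\ell^h$. These shifts permute $R_k(\ell^e)$, and averaging over $t$ mod $\ell^h$ removes every $u$ with $\ell^h\nmid H_A(u)$. By \eqref{eq:Rsize}, \eqref{eq:content} and Lemma \ref{lem:roots}, we get $\rho(\psi)\ll\ell^{-h/D}$. Finally, $h\ge e/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
By \eqref{eq:ifh}, the exception in (a) can occur only for $\ell\le B_0$. So $\rho(\psi)\ll\ell^{-e/(3D)}$ for every primitive tuple mod $\ell^e$. There are at most $\ell^{eK}$ such tuples, whence by \eqref{eq:factor},
\[
\sum_\chi|\rho_\chi|^{3D(K+2)}\le\prod_{\ell\mid q}\Big(1+O\Big(\sum_{e\ge1}\ell^{-2e}\Big)\Big)\ll1.
\]
Also, a tuple of conductor $d$ has $|\rho_\chi|\le O(1)^{\omega(d)}d^{-1/(3D)}$, which is at most $1/2$ once $d$ exceeds a constant. For the remaining $d$, \eqref{eq:factor} confines $\rho_\chi$ to a finite subset of the closed unit disc that does not depend on $q$. Each point of that subset other than $1$ has real part less than $1$.
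\end{proof}

\section{Unrestricted inputs: Proof of Theorem \ref{thm:main}}\label{sec:main}
It remains to bound the contribution of the poor $n$. By \eqref{eq:SW}, for all $Y>0$ and $b\in G$,
\begin{equation}\label{eq:top}
\#\{y<p\le Y:\WW_k(p)=b\}\ll\alpha\mu(b)Y/\log y.
\end{equation}
Splitting $m$ into its smooth and rough parts and using Proposition \ref{prop:smooth}, we have
\begin{equation}\label{eq:poor}
\frac{\alpha x^{1/k}}{\log y}\sum_{m\le x,\ m\ \mathrm{poor}}m^{-1/k}\ll Z'\coloneqq ZL^3\lambda^Je^{-\lambda}=Z(\log x)^{-(1-\delta+o(1))\alpha}.
\end{equation}
A typical poor $n$ has the form $mp^k$ with $m$ poor, $p>y$ and $p\nmid m$. By \eqref{eq:top} and \eqref{eq:poor}, there are $O(Z')=o(Z)$ such $n$ in all, and $O(Z'\|\mu\|)$ with $\ff(n)=a$. Together with Theorem \ref{thm:rich}, this gives
\begin{equation}\label{eq:master}
\begin{split}
\#\{n\le x:n\in\cA\}&\sim Z,\\
\#\{n\le x:\ff(n)=a\}&=\frac Z{|G|}\bigg(1+o(1)+O\Big(\frac{|G|\,\|\mu\|}{(\log x)^{(1-\delta+o(1))\alpha}}\Big)\bigg).
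\end{split}
\end{equation}
In particular, $\cA$ is infinite.

Choose $i$ with $\deg W_{i,k}=d\coloneqq D_{\min}$. Let $N_q$ be the largest number of solutions of a congruence $W_{i,k}(u)\equiv b\pmod q$, so that $|G|\,\|\mu\|\le\alpha^{-1}q^{K-1}N_q$. The content of $W_{i,k}-b$ divides the leading coefficient of $W_{i,k}$. Lemma \ref{lem:roots}, or for squarefree $q$ the bound on the number of roots in a field, therefore gives
\begin{equation}\label{eq:Nq}
N_q\ll d^{\omega(q)}q^{1-1/d}\ \text{ for all $q$},\qquad N_q\ll d^{\omega(q)}\ \text{ for squarefree $q$}.
\end{equation}
It follows that $q^{K-1}N_q\ll(\log x)^{(1-\epsilon/2)\alpha}$ under each condition of the theorem. This is immediate for (i) and (ii). For (iii), use $d^{\omega(q)}\ll q^{(K-1/d)\epsilon/2}$. Taking $\delta=\epsilon/4$ in \eqref{eq:master} proves Theorem \ref{thm:main}. \hfill\qedsymbol

\section{Restricted inputs: Proofs of Theorems \ref{thm:gen} to \ref{thm:higher}}\label{sec:restricted}
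Let $D\ge2$ and $\delta=1/4$, and take $J$ at least as large as the number of prime factors demanded by the condition $\mathcal P$. Then every typical rich $n$ satisfies $\mathcal P$. Call a set \textsf{harmless} if, uniformly in $a$, it contains $o(Z/|G|)$ typical poor $n$ with $\ff(n)=a$. By Theorem \ref{thm:rich} and \eqref{eq:master}, the first relation in \eqref{eq:suffices} holds once the set defined by $\mathcal P$ is harmless. The second then follows by summing over $a$.

For $k\le v\le V$, define $\mu_v$ from $\WW_v$ and $R_v(q)$ just as $\mu=\mu_k$ was defined, with $\mu_v=0$ if $R_v(q)=\emptyset$. Let $*$ denote convolution on $G$. For $n\in\cA$, put
\[
\kappa(n)=\sum_{p^c\parallel n,\ p>q}\Big(\frac ck-1\Big).
\]
By Lemma \ref{lem:full}, each term is a nonnegative multiple of $1/k$.

\begin{lem}\label{lem:harmless}
Fix $\kappa_0\ge0$ and integers $v_1,\dots,v_r\in[k,V]$ with $v_1=k$. Suppose that
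\[q^{K-\kappa_0}\|\mu_{v_1}*\dots*\mu_{v_r}\|\le(\log x)^{o(\alpha)}.\]
Consider the $n\in\cA$ with $\kappa(n)\ge\kappa_0$ for which there are distinct primes $p_1=P(n),p_2,\dots,p_r$ exceeding $q$ with $p_j^{v_j}\parallel n$. These $n$ form a harmless set.
\end{lem}
\begin{proof}
Write a typical poor $n$ in this set as $md\,p_1^{v_1}\cdots p_r^{v_r}$, where $d$ is the product of the other $p^c\parallel n$ with $p>q$ and $c>k$. Then $m$ is poor, $p_1>y$, and $\kappa(d)\ge\kappa_1\coloneqq\kappa_0-\sum_j(v_j/k-1)$. Count $p_1$ by \eqref{eq:top}, and sum over $p_2,\dots,p_r$ using
\[
\sum_{q<p\le x,\ \WW_v(p)=b}p^{-v/k}\ll Lq^{1-v/k}\mu_v(b).
\]
For $v=k$ this follows from the Brun--Titchmarsh inequality and partial summation. For $v>k$ it follows by summing over all integers exceeding $q$ in each residue class. With $q'=(q+1)/2$, the sum over $d$ is
\[
\sum_dd^{-1/k}\le\sum_dd^{-1/k}(q')^{\kappa(d)-\kappa_1}\le(q')^{-\kappa_1}\prod_{p>q}\big(1+O(q^{1/k}p^{-1-1/k})\big)\ll q^{-\kappa_1}.
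\]
Finally sum over $m$ by \eqref{eq:poor}. The number of these $n$ with $\ff(n)=a$ is thus
\[
\ll Z'L^rq^{-\kappa_0}\|\mu_{v_1}*\dots*\mu_{v_r}\|=o(Z/|G|).\qedhere
\]
\end{proof}

\subsection{Bounds for convolutions}
The exact thresholds require a sharp form of Lemma \ref{lem:local}(b):
\begin{equation}\label{eq:sharp}
\rho(\psi)\ll\ell^{-e/D}\quad\text{for primitive tuples $\psi$ mod $\ell^e$ with $e\ge2$.}
\end{equation}
As in \cite{SR}, this comes from an estimate of Cochrane \cite[Theorems 1.2 and 7.1]{Co}; see also \cite[Theorem 5.1]{CG} for odd $\ell$. Let $\tau$ be a primitive character mod $\ell^e$, let $g\in\Z[T]$ be nonconstant, and let $\ell^c$ exactly divide the content of $g'$. Assume $e\ge c+2$, or $e\ge c+3$ if $\ell=2$. If $\ell^{-c}g'$ has at most $D-1$ zeros in $\F_\ell$ away from the zeros of $g$, counted with multiplicity, then $\sum_{u\bmod\ell^e}\tau(g(u))\ll_D\ell^{e-(e-c)/D}$.

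For odd $\ell$, write $\psi_i=\tau^{A_i}$ with $\tau$ primitive, $A_i\ge1$ and $A\not\equiv0\pmod\ell$. Take $g=T^{\Delta\phi(\ell^e)}\prod_iF_i^{A_i}$. By \eqref{eq:content}, we have $\ell^c\mid\Delta$, and the zeros in question are zeros of $\ell^{-c}H_A$ with the same multiplicities. For $\ell=2$ and $e\ge3$, the same representation of $\psi_i$ holds up to a character mod $4$. We then treat the classes $u\equiv\pm1\pmod4$ separately, with $g=\prod_iF_i(4T\pm1)^{A_i}$. Here $g'=4H_A(4T\pm1)\prod_iF_i(4T\pm1)^{A_i-1}$, so $c\ll1$ and there are again at most $D-1$ zeros. In either case, the condition on $e$ can fail only if $\ell^e\ll1$. In view of \eqref{eq:Rsize}, this proves \eqref{eq:sharp}.

Put $(\gamma_1,\gamma,\gamma_0)=(1,2,2)$ if $q$ is squarefree, and $(\gamma_1,\gamma,\gamma_0)=(D_{\min},D,D_0)$ otherwise.

\begin{lem}\label{lem:conv}
Fix $\varepsilon>0$.

\textup{(a)} $\|\mu\|\ll q^{-1/\gamma_1+\varepsilon}$.

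\textup{(b)} $\|\mu^{*r}\|\ll q^{-r/\gamma+\varepsilon}$ for $1\le r\le K\gamma$, and $\|\mu^{*(K\gamma+1)}\|\le q^{-K}(\log x)^{o(\alpha)}$.

\textup{(c)} In the setting of Theorem \ref{thm:higher}, $\|\mu_{v_1}*\dots*\mu_{v_r}\|\ll q^{-r/\gamma_0+\varepsilon}$ for $1\le r\le K\gamma_0$.

\textup{(d)} If $q$ is squarefree and $(\ast)$ holds, then $\|\mu^{*2}\|\le q^{-1}(\log x)^{o(\alpha)}$. If also $K\ge2$, then $\|\mu^{*3}\|\ll q^{-2+\varepsilon}$.
\end{lem}
\begin{proof}
Each norm is a product of local factors over $\ell^e\parallel q$. Losing a factor $O(e)$ in each costs $O(q^\varepsilon)$ in all. Losing $1+O(\ell^{-\theta})$ in each, for fixed $\theta\in(0,1)$, costs $\exp(O(\omega(q)^{1-\theta}))=(\log x)^{o(\alpha)}$.

Part (a) follows from \eqref{eq:Nq} and \eqref{eq:Rsize}. By Fourier inversion, Lemma \ref{lem:local}(a) and \eqref{eq:sharp}, the local factor of $\|\mu^{*r}\|$ is at most
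\[
\phi(\ell^e)^{-K}\Big(1+X_\ell+O\Big(\sum_{1\le j\le e}\ell^{j(K-r/\gamma)}\Big)\Big).
\]
Here $X_\ell\le\beta^K$ counts the exceptions in Lemma \ref{lem:local}(a), and $X_\ell=0$ for $\ell>B_0$. This gives (b). The local character sum bounds used only multiplicative independence and $R_k(q)\ne\emptyset$, so their analogues hold for each nonzero $\mu_{v_j}$ in (c). The same display, with $\gamma_0$ for $\gamma$ and with $X_\ell\ll1$, then gives (c).

For (d), we may assume that $\ell$ is large and that $F_1$ has a simple root $\theta\in\overline\F_\ell$. For $b\in\F_\ell^\times$ and $r\in\{2,3\}$, view $\Phi_r=F_1(X_1)\cdots F_1(X_r)-b$ as a polynomial in $X_r$. Its coefficients are coprime, and its reversal is Eisenstein at $X_1-\theta$. So $\Phi_r$ is absolutely irreducible. An absolutely irreducible plane curve of bounded degree has at most $\ell+O(\sqrt\ell)$ points over $\F_\ell$ \cite{LY}. Applied to $\Phi_2$, this proves the first assertion.

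Now let $\Psi=F_2(X_1)F_2(X_2)F_2(X_3)-b'$, where $b'\in\F_\ell^\times$. The derivation
\[
\partial=F_1(X_1)F_1'(X_2)\,\partial_{X_1}-F_1'(X_1)F_1(X_2)\,\partial_{X_2}
\]
annihilates $\Phi_3$. So if $\Phi_3$ divided $\Psi$, it would divide
\[
\partial\Psi=F_2(X_3)\big((F_1F_2')(X_1)\,(F_1'F_2)(X_2)-(F_1'F_2)(X_1)\,(F_1F_2')(X_2)\big).
\]
Both factors are nonzero for large $\ell$, since $F_1F_2'$ and $F_1'F_2$ are linearly independent over $\Q$. Neither involves all three variables, so neither is divisible by $\Phi_3$. Hence $\Phi_3=\Psi=0$ defines an algebraic set of dimension at most $1$ and of bounded degree. Such a set has $O(\ell)$ points over $\F_\ell$ \cite[Lemma 1]{LW}, which proves the second assertion.
\end{proof}

\subsection{Completing the proofs}
Let $n\in\cA$ be typical and write $\kappa=\kappa(n)$. Let $N$ be the number of distinct primes $p>q$ dividing $n$, and let $r$ be the number of them with $p^k\parallel n$. Since $P(n)^k\parallel n$, we have $r\ge1$. Each of the following conditions defines a harmless set.
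\begin{enumerate}
\item[(H1)] $r/\gamma+\kappa>K$.
\item[(H2)] $1/\gamma_1+\kappa>K$.
\item[(H3)] For squarefree $q$, under $(\ast)$: $r\ge2$ and $\kappa\ge K-1$.
\item[(H4)] For squarefree $q$ and $K\ge2$, under $(\ast)$: $r\ge3$ and $\kappa>K-2$.
\item[(H5)] In the setting of Theorem \ref{thm:higher}: $\kappa>0$, $N/\gamma_0+\kappa>K$, and $p^{V+1}\nmid n$ for all $p>q$.
\end{enumerate}
To see this, apply Lemmas \ref{lem:harmless} and \ref{lem:conv} with $\kappa_0=\min\{\kappa,K\}$. For (H1)--(H4), select respectively $\min\{r,K\gamma+1\}$, $1$, $2$ and $3$ primes of exponent $k$. For (H5), select $\min\{N,K\gamma_0\}$ primes. In each case $P(n)$ is among them, and only $O(1)$ choices of $\kappa_0$ and of the exponents arise.

Suppose then that $n$ satisfies none of the applicable conditions. We must show that $n$ fails $\mathcal P$. Let $\Omega$ and $\Omega'$ count, with multiplicity, the primes exceeding $q$ in $n$ and in $n_k$. Since $N-r\le k\kappa$, and since $c\le2(c-1)$ for $c\ge2$,
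\[
\Omega/k=N+\kappa\le r+(k+1)\kappa,\qquad \Omega'\le r+2\kappa.
\]

\begin{proof}[Proof of Theorem \ref{thm:gen}]
As (H1) fails, $(r,\kappa)$ lies in the triangle $r\ge1$, $\kappa\ge0$, $r/D+\kappa\le K$. Evaluating at its vertices gives $\Omega/k\le\max\{KD,\ 1+(k+1)(K-1/D)\}$. Also $\Omega'\le r+D\kappa\le KD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqfree}]
As (H1) and (H2) fail, $r+2\kappa\le2K$ and $\kappa\le K-1$. Thus $\Omega'\le2K$ and
\[
\Omega/k\le2K+(k-1)\kappa\le R_0+1.
\]
Now assume $(\ast)$. If $K=1$, then $\kappa=0$, and the failure of (H3) gives $r=1$. So $\Omega'=1$ and $\Omega/k=1=R_0$. For $K,k\ge2$ we check that $\Omega/k\le R_0$. If $r=1$, then $\Omega/k\le1+(k+1)(K-1)=R_0$. If $r=2$, the failure of (H3) gives $\kappa\le K-1-1/k$, so $\Omega/k\le2+(k+1)\kappa<R_0$. If $r\ge3$, the failure of (H4) gives $\kappa\le K-2$, so $\Omega/k\le2K+(k-1)(K-2)=R_0+2-k\le R_0$.
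\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
In both cases $(V+1)/k-1+1/\gamma_1>K$. As (H2) fails, no prime $p>q$ has $p^{V+1}\mid n$. If $\kappa=0$, the failure of (H1) gives $\Omega=kr\le kK\gamma<R$. If $\kappa\ge1/k$, the failure of (H5) gives
\[
\Omega=k(N+\kappa)\le k\big(K\gamma_0-(\gamma_0-1)\kappa\big)\le(Kk-1)\gamma_0+1<R.\qedhere
\]
\end{proof}

\section{Concluding remarks}
In the proof of Theorem \ref{thm:main}, each condition on $q$ has one task. Narkiewicz's condition \eqref{eq:nark} annihilates the Euler products that do not decay. The invariant factor hypothesis enters only in Proposition \ref{prop:rho}. Conditions (i)--(iii) serve only to bound $|G|\,\|\mu\|$ in \eqref{eq:master}. We have not revisited the constructions in \cite{SR} showing that the ranges are essentially optimal and that the two extra hypotheses are needed. Like the original, our proof is ineffective, because it rests on the Siegel--Walfisz Theorem.

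\begin{thebibliography}{99}
\bibitem{Co} T. Cochrane, \emph{Exponential sums modulo prime powers}, Acta Arith. \textbf{101} (2002), 131--149.
\bibitem{CG} T. Cochrane and A. Granville, \emph{Mixed character sums modulo prime powers}, arXiv:2604.02614.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{Ko} S. V. Konyagin, \emph{On the number of solutions of an $n$th degree congruence with one unknown}, Mat. Sb. \textbf{109(151)} (1979), 171--187.
\bibitem{Ku} J. Kubilius, \emph{Probabilistic methods in the theory of numbers}, Transl. Math. Monogr. 11, Amer. Math. Soc., 1964.
\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.
\bibitem{LPS} N. Lebowitz-Lockard, P. Pollack and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, Michigan Math. J. \textbf{74} (2024), 143--166.
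\bibitem{LY} D. B. Leep and C. C. Yeomans, \emph{The number of points on a singular curve over a finite field}, Arch. Math. (Basel) \textbf{63} (1994), 420--426.
\bibitem{N67} W. Narkiewicz, \emph{On distribution of values of multiplicative functions in residue classes}, Acta Arith. \textbf{12} (1967), 269--279.
\bibitem{N82} W. Narkiewicz, \emph{On a kind of uniform distribution for systems of multiplicative functions}, Litovsk. Mat. Sb. \textbf{22} (1982), 127--137.
\bibitem{PS22} P. Pollack and A. Singha Roy, \emph{Joint distribution in residue classes of polynomial-like multiplicative functions}, Acta Arith. \textbf{202} (2022), 89--104.
\bibitem{PS23} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, Math. Z. \textbf{303} (2023); arXiv:2303.14600.
\bibitem{PS24} P. Pollack and A. Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.
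\bibitem{SR} A. Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined multiplicative functions}, arXiv:2401.00358.
\bibitem{SR25} A. Singha Roy, \emph{The Landau--Selberg--Delange method for products of Dirichlet $L$-functions, and applications, I}, arXiv:2511.15928.
\bibitem{W} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.
\end{thebibliography}
\end{document}
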